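# A short proof of the topological regular neighborhood theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edwards's theorem on the existence and uniqueness of topological regular neighborhoods is deduced from the proper $s$-cobordism theorem. One unwrapping of an embedded torus shows that a neighborhood given over part of a submanifold extends over all of it. Uniqueness, with control, then follows by changing one neighborhood into the other a cell at a time.

## 1. Introduction

A locally flat submanifold $M$ of a topological manifold $Q$ need not have a disc bundle neighborhood [Hi]. According to Edwards [Ed], if $\dim Q\ge 6$ it does have a closed manifold neighborhood which is the mapping cylinder of a map onto $M$, and this neighborhood is unique up to ambient isotopy (boundaries are ignored for the moment). Our purpose is to give a short proof.

The idea is to separate the construction of neighborhoods from the construction of small homeomorphisms. We first prove an Extension Theorem (§5): an abstract neighborhood defined near a closed subset of $M$ extends over $M$. With it, any two neighborhoods can be joined by a chain in which consecutive members differ only over disjoint small cells. Over each cell the $s$-cobordism theorem supplies a homeomorphism, and this is small because the cell is (§6). The mapping cylinder structure and the ambient isotopy then come from sliding along collars (§§7, 8). All codimensions are treated together.

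Earlier work is discussed in §3, once the definitions are in place.

## 2. Notation, definitions and an example

Manifolds are topological and separable metric. The submanifold $M^m\subset Q^{m+q}$ is locally flat and closed as a subset, with $M\cap\partial Q=\partial M$. We omit the trivial case $q=0$. We use the maximum norm on $\mathbb R^n$ and put $B^n=[-1,1]^n$, $I=[0,1]$.

Consider an $(m+q)$-manifold $V$ containing $M$ in the same manner, with a proper retraction $r:V\to M$. We require $\delta V=r^{-1}(\partial M)$ to be a codimension 0 submanifold of $\partial V$ with bicollared frontier. Put
$$\dot V=\operatorname{cl}(\partial V-\delta V),\quad \mathring V=V-\dot V,\quad V|A=r^{-1}(A),\quad F_x=r^{-1}(x),\quad \dot F_x=F_x\cap\dot V .$$
We say that $V$ lies *in $Q$* if it is a closed neighborhood of $M$ in $Q$, $V\cap\partial Q=\delta V$, and $(\dot V,\partial\dot V)$ is collared on the outside.

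Sizes are measured in $M$ after applying the retraction, and any metric on $M$ is allowed. Since every open cover is refined by the unit balls of some metric, this includes majorant control.

**Definition 1.** $(V,r)$ is a *topological regular neighborhood* (TRN) in either of the following cases.

- *Mapping cylinder version.* There is a homeomorphism of $V$ with the mapping cylinder of $r|\dot V$, fixing $\dot V\cup M$, under which $r$ is the cylinder retraction.
- *Cone-like version.* Each $F_x$ is cell-like, each $\dot F_x$ has the shape of a sphere, and $(F_x-x,\dot F_x)$ has the proper shape [BS] of $(\dot F_x\times[0,1),\dot F_x\times0)$.

We work with a class containing both.

**Definition 2.** $(V,r)$ is a *tube* if for each $x\in M$:

- **(T1)** $\dot F_x$ has the shape of a sphere;
- **(T2)** for all neighborhoods $O$ of $F_x$ and $N$ of $x$ in $V$, the set $F_x-x$ deforms into $N$ within $O-M$, by a homotopy which is stationary near $x$.

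A *tube homotopy* is a proper homotopy through such retractions.

**Lemma 2.1.** *Every TRN is a tube.*

*Proof.* In a mapping cylinder, $V-M$ has deformations with arbitrarily small tracks

(a) into $\dot V$, stationary on $\dot V$, and

(b) into any neighborhood of $M$, stationary near $M$.

Now (b) gives (T2). Let $U$ and $N$ run over the neighborhoods of $x$ in $M$ and in $V$. By (a) and (b), the inverse systems $\{\dot V|U\}$, $\{(V|U)-M\}$ and $\{N-M\}$ are pro-homotopy equivalent. The last is equivalent to $S^{q-1}$ by local flatness, which gives (T1).

In the cone-like case only (T2) needs proof. The space $\dot F_x\times[0,1)$ can be properly deformed off any compact set, within any closed neighborhood. This property passes through a proper shape equivalence: map across, deform, and map back. So $F_x-x$ deforms properly into $N$ within a closed neighborhood $P\subset O-M$ for which $P\cup x$ is compact. By properness, the tracks of points near $x$ stay in $N$. The homotopy can therefore be damped out near $x$. ∎

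**Remark 2.2** (Concerning the word cone-like). Edwards explains this word in two ways, which he treats as equivalent. One uses the proper shape condition, and the other uses the sphere condition together with an ordinary shape condition. We have put both the proper shape and the sphere condition into Definition 1, and we do not examine the equivalence. This excludes no neighborhood to which his argument applies. That argument starts from (a) and (b), which are his Homotopy Proposition, and we have just seen that these make $V$ a tube.

From now on a tube over an open set $U\subset M$ is abstract, but carries an identification of its germ along the *core* $U$ with the germ of $Q$. A *homeomorphism* of tubes must be the identity near the core and respect $\delta V$. An *isomorphism* must also commute with the retractions. "Near $A$" means over some open neighborhood of $A$.

Tubes can be glued. If $A$ and $B$ are closed, then tubes near $A$ and near $B$, with an isomorphism near $A\cap B$, give a tube near $A\cup B$. To see this, restrict to neighborhoods of $A$ and $B$ whose intersection lies in the domain of the isomorphism.

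When the ambient pair is $(X\times\mathbb R^q,X)$, as in a chart, there is the *standard* tube $X\times B^q$ with its projection. Tubes for such pairs pull back along coverings and homeomorphisms of the base. A tube over $\mathbb R^k\times Y$ is *in product form* if its total space is $\mathbb R^k\times Y\times B^q$ and, for some $a$, its restriction over $\{|x|>a\}$ is the standard tube. We then write $r(x,y,z)=(x',y')$.

**Example 2.3** (Capping off). Let $Y\subset S^n$ be open, and let $r$ be in product form over $\mathbb R^k\times Y$. Suppose that $d(y,y')\to0$ uniformly as $y$ approaches the frontier of $Y$. Choose a continuous $\lambda:S^n\to I$ vanishing exactly off $Y$, and change coordinates by $(x,y)\mapsto(\lambda(y)x,y)$. *Then $r$ extends by the projection to a tube in product form over $\mathbb R^k\times S^n$.*

Indeed, $r$ now differs from the projection only at points $(\lambda(y)x,y,z)$ with $|x|\le a$. These go to $(\lambda(y')x',y')$ with $|x'|\le a$. The difference tends to $0$ at the frontier, so the extension is continuous. It is proper, and each new fiber is a standard disc.

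## 3. Statement of results; earlier work

**Theorem 3.1** (Existence-Uniqueness Theorem). *Let $m+q\ge6$. If $m+q=6$ and $\partial M\ne\varnothing$, assume the conclusion for $\partial M\subset\partial Q$. Then $M$ has a mapping cylinder TRN in $Q$. Any two TRN's of $M$ in $Q$, of either kind, are carried one onto the other by an ambient isotopy fixing $M$.*

**Addendum.** *Let $(V_0,r_0)$ and $(V_1,r_1)$ be the two TRN's, and choose a neighborhood in $Q$ of each of their fibers. The isotopy can be written $H_t=H_{1,t}^{-1}H_{0,t}$, where $H_{i,t}$ is the identity near $M$ and each of its nonconstant tracks lies in the chosen neighborhood of some fiber of $V_i$. An arbitrarily small tube homotopy joins $r_0H_1^{-1}$ to $r_1$. (When $m+q=6$, this too is assumed at $\partial M$.)*

Edwards's Addendum announces a homotopy through cone-like retractions, whereas ours runs through the slightly larger class of tubes. His variants for special fibers and for polyhedra are not considered here.

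We use elementary dimension theory and algebraic topology, and the collaring theorem in its relative form for pairs [Br], [KS, Essay I]. The one deep input is the following theorem, which involves no control.

**The $s$-Cobordism Theorem** ([Si1]; for topological manifolds see [KS, Essay III]). *Let $(W;\partial_0W,\partial_1W)$ be a cobordism of dimension at least 6, with a given product structure on the rest of $\partial W$. Suppose both inclusions $\partial_iW\subset W$ are proper homotopy equivalences. The product structure extends over $W$ in each of these cases:*

1. *each component of $\partial_0W$ is $K\times\mathbb R^j$, with $K$ compact and $\pi_1K$ free abelian;*
2. *$W\times I$ is a product cobordism on $\partial_0W\times I$.*

The only obstruction is the proper torsion of $\partial_0W\subset W$. In case (1), Siebenmann's exact sequences express the obstruction group through $\mathrm{Wh}$ and $\widetilde K_0$ of free abelian groups, and these vanish [BHS]. In case (2), the torsion is unchanged by crossing with $I$. Case (2) is used only when $m+q=6$ and $\partial M\neq\varnothing$.

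Edwards's proof, parts of which are only sketched, also uses the $s$-cobordism theorem. It follows Siebenmann's proof of the cell-like approximation theorem [Si2]. A punctured torus is immersed, the puncture is filled, a homeomorphism is extended by engulfing, and the resulting lemma is applied twice. The mapping cylinder structure takes a second engulfing argument, and the homotopy takes a local contractibility theorem. Pedersen [Pe] published another treatment of regular neighborhoods. The usual route today is through Quinn's end theorem and thin $h$-cobordism theorem [Q1], [Q2]. These prove much more, but they require handle theory with estimates and a vanishing theorem in controlled algebra. Beyond the theorem just quoted, our proof uses none of these tools.

Several devices are borrowed. The embedding $T^{n-1}\times\mathbb R\subset\mathbb R^n$ is Novikov's [No]. Unwrapping and compressing a torus is Kirby's [Ki], and doing so around $\infty$ is a form of Siebenmann's inversion [Si2]. Capping off and blowing up the core come from [Ed]. The passage from local to global extension is the one used for soft sheaves [Go], and the limit in §7 is of the kind found in [EG] and [Q1]. What appears to be new is the deduction of control from extension, the short proof of the Handle Lemma, and the homotopy in §6.

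## 4. Homotopy properties of tubes

In §§4–6 the core has no boundary, and $m+q\ge6$.

Let $V$ be a tube for $(X\times\mathbb R^q,X)$. Its *blow-up* $W$ is obtained by using polar coordinates to replace the core by $\partial_0W=X\times S^{q-1}$. Put $\partial_1W=\dot V$. The retraction induces a proper map $p:W\to X$. A radial homeomorphism identifies $W$ with the complement in $V$ of a thin open product neighborhood of the core.

**Proposition 4.1.** *For $i=0,1$ there is a strong deformation retraction of $W$ to $\partial_iW$ with arbitrarily small tracks.*

*Proof.* It is enough to prove the following local statement.

$(*)$ Each neighborhood $U$ of a point $x$ contains a neighborhood $U'$ such that $W|U'$ deforms into $\partial_iW$ within $W|U$, rel $\partial_iW$.

To see this, choose open covers $\mathcal U_{m+1},\dots,\mathcal U_0$ in that order. Take the first to be fine, and make the star of each member of $\mathcal U_j$ a set $U'$ for some $U\in\mathcal U_{j+1}$. As $\dim X=m$, there are functions $\lambda_0,\dots,\lambda_m:X\to I$ with $\max_j\lambda_j=1$, each supported in a union of disjoint open sets refining $\mathcal U_0$.

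Start with the constant homotopy of $W$. Suppose that before stage $j$ each track lies over a member of $\mathcal U_j$. The tracks starting over one of the open sets for $\lambda_j$ then lie over a single star. Prolong the track of each such point $w$ by the deformation for that star, run until time $\lambda_j(pw)$. Each track now lies over a member of $\mathcal U_{j+1}$. After stage $m$, all tracks end in $\partial_iW$.

**[Proof of $(*)$ for $i=0$.]** By (T2), the fiber $W|x$ deforms within $W|U$ into an open collar of $\partial_0W|U$, rel $x\times S^{q-1}$. Extend this homotopy by the constant one on $\partial_0W|U$. Since $W|U$ is an ANR, it extends further over a neighborhood of $W|x$, still ending in the collar. That neighborhood contains some $W|U'$ because $p$ is proper. Now push down the collar.

**[Proof of $(*)$ for $i=1$.]** Let $U$ be an open cell. The case $i=0$ gives a map $\rho:W|U\to S^{q-1}$ which is a homotopy equivalence over every open cell in $U$. By Lefschetz duality it also gives $H_c^*(W|A,\dot V|A)=0$ for $A=U$ and $A=U-x$. Hence $\check H^*(W|x,\dot F_x)=0$, and $\rho|\dot F_x$ is a Čech cohomology isomorphism. By (T1) it is a shape equivalence.

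Thus there are a cell $U'\ni x$ and a map $s:S^{q-1}\to\dot V|U$ such that $\rho s\simeq\mathrm{id}$ and the inclusion $\dot V|U'\to\dot V|U$ is homotopic to $s\rho$. It follows that
$$\pi_j(W|U',\dot V|U')\longrightarrow\pi_j(W|U,\dot V|U)$$
is trivial for all $j$ and all base points. Indeed, the boundary of a class is killed by $\rho$, so it dies in $\dot V|U$, and $\dot V|U\to W|U$ is onto on homotopy groups. These pairs have the homotopy type of CW pairs of bounded dimension. So finitely many such shrinkings give $(*)$, one skeleton at a time. ∎

**Lemma 4.2** (Product Lemma).

1. *Let $Y$ be $\mathbb R^n$ or $T^{n-1}\times\mathbb R$. Let $V$ be a tube over $\mathbb R^k\times Y$, with an isomorphism $\tau$ to the standard tube over $\{|x|>a\}$. Then there is a homeomorphism from $V$ to the standard tube which equals $\tau$ over $\{|x|>b\}$ for some $b$.*
2. *Let $\psi$ be an isomorphism between two tubes over $\mathbb R^m$, defined off a compact set. Then some homeomorphism between them equals $\psi$ off a larger compact set.*

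*Proof.* (1) Let $W'$ be the blow-up $W$ with $\tau^{-1}\{|x|>2a\}$ removed. Using $\tau$, retract $W$ to $W'$ radially in $x$. Composing the deformations of 4.1 with this retraction shows that $W'$ is a proper $h$-cobordism on $2aB^k\times Y\times S^{q-1}$. By the $s$-Cobordism Theorem, the product structure given by $\tau$ extends over $W'$. Now regard the blow-ups as complements of a thin product neighborhood of the core, and extend by the identity across that neighborhood.

(2) By (1) with $k=0$, there is a homeomorphism $g$ from the second tube to the standard one. Repeat the proof of (1) for the first tube, with $k=m$, $Y$ a point, and $\tau=g\psi$. This time $W'$ is compact, so it does not matter that $\tau$ ignores the retractions. Compose the result with $g^{-1}$. ∎

## 5. The Extension Theorem and the Handle Lemma

**Theorem 5.1** (Extension Theorem). *If $V$ is a tube near a closed set $C\subset M$, then some tube over $M$ is isomorphic to $V$ near $C$.*

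**Lemma 5.2** (Handle Lemma). *Let $V$ be a tube over $\mathbb R^k\times\mathbb R^n$, $k+n=m$, with an isomorphism $\tau$ to the standard tube over $\{|x|>a\}$. Then there are a tube $V'$ over $\mathbb R^k\times\mathbb R^n$, standard near $\mathbb R^k\times0$, and an isomorphism $V\to V'$ defined off a compact set. The isomorphism equals $\tau$ near $(x,0)$ for all large $|x|$.*

*Proof that the Lemma implies the Theorem.* It suffices to extend from $C$ to $C\cup D$, where $D$ is compact and lies in a chart. For we may replace $C$ by a closed neighborhood, adjoin in turn compact sets whose interiors cover $M$, and take the union of the tubes over the interiors of the successive closed sets.

Let $V$ be defined over the open set $O$, and let $C'\subset O$ be a closed neighborhood of $C$. In the chart, choose a finite simplicial complex $P\subset O-C$ containing $D\cap\operatorname{Fr}C'$. We alter $V$ over a compact subset of $O-C$ so that it becomes isomorphic to the standard tube near $P$.

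Take the simplices of $P$ in order of increasing dimension. Suppose the isomorphism has been obtained near all those preceding a $k$-simplex $\sigma$. Choose a neighborhood $\mathbb R^k\times\mathbb R^n\subset O-C$ of $\operatorname{int}\sigma=\mathbb R^k\times0$ which misses them. Make it so thin that the isomorphism is defined over some $\{|x|>a\}$. Replacing $V$ there by the $V'$ of the Lemma gives the isomorphism near $\sigma$ as well.

Finally, the closed sets $C'$ and $D-\operatorname{int}C'$ meet inside $P$. Glue the altered $V$ near the first to the standard tube near the second. ∎

*Proof of the Handle Lemma.* If $n=0$, take $V'$ standard. Let $n\ge1$ and $S^n=\mathbb R^n\cup\infty$.

**[Capping off at $\infty$.]** By 4.2(1) we may suppose that $V$ is in product form, with $\tau$ the identity for large $|x|$. By properness, $y'\to\infty$ as $y\to\infty$. So after the coordinate change of 2.3, with $\lambda(0)=1$, the tube $V$ extends in product form over $\mathbb R^k\times S^n$.

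**[Unwrapping.]** Embed $Y=T^{n-1}\times\mathbb R$ in $S^n$ as an open neighborhood of $\infty$. Let $e:\mathbb R^{n-1}\times\mathbb R\to Y$ be the universal covering, arranged so that $e(0)=\infty$. By 4.2(1), $V|\mathbb R^k\times Y$ is isomorphic to a tube in product form, by an isomorphism which is the identity for large $|x|$. Pull this back to a tube $\widetilde V$ over $\mathbb R^k\times\mathbb R^n$. For its retraction write $y=(u,t)$ and $y'=(u',t')$.

By periodicity and properness, $|y-y'|$ is bounded wherever $\min(|t|,|t'|)$ is bounded. Also $t'$ has the sign of $t$ when $|t|$ is large, since it is then nonzero and it equals $t$ on the core.

**[Compressing.]** Choose $0=a_0<a_1<\cdots$, with increasing gaps, such that
$$\min(|t|,|t'|)\le a_i\quad\Longrightarrow\quad|y-y'|\le a_{i+1}-a_i .$$
Let $f:\mathbb R\to\mathbb R$ be the odd function with $f(a_i)=i$ which is linear in between. It is concave on $[0,\infty)$, so $|f(s)-f(s')|\le2f(|s-s'|)$. Define a homeomorphism of $\mathbb R^n$ by
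$$\theta(u,t)=\bigl(f(u_1),\dots,f(u_{n-1}),\;f(t)\,|f(t)|\bigr).$$

Let $i\ge1$ be least with $\min(|t|,|t'|)\le a_i$. Then $|t|$ and $|t'|$ lie in $[a_{i-1},a_{i+1}]$, so $|\theta y|\ge(i-1)^2$. The first $n-1$ coordinates of $\theta y$ and $\theta y'$ differ by at most $2(i+1)$. The last coordinates differ by at most $2(i+1)^2$, and by at most $4i$ once $i$ is large enough for the signs to agree. Hence
$$|\theta y-\theta y'|\le \mathrm{const}\cdot\bigl(1+|\theta y|^{1/2}\bigr).$$
The radial compression $c(w)=w/(1+|w|)$ satisfies $|cw-cw'|\le2|w-w'|/(1+|w|)$. Therefore $|c\theta y-c\theta y'|\to0$ uniformly as $y\to\infty$.

Choose $\eta>0$ so that $e$ embeds $\eta B^n$ in $S^n-0$. Alter the coordinate functions of $\theta$, and the radial function of $\eta c$, on bounded intervals so that both maps become the identity near $0$. This changes $\theta$ by a bounded amount, so the estimate persists. The composite is a homeomorphism $\gamma:\mathbb R^n\to\operatorname{int}\eta B^n$ which is the identity near $0$, with $|\gamma y-\gamma y'|\to0$ as $y\to\infty$.

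**[Construction of $V'$.]** Transport $\widetilde V$ by the open embedding $e\gamma:\mathbb R^n\to S^n$. Cap off by 2.3, with $\lambda=1$ near $\infty$. The resulting tube $V'$ over $\mathbb R^k\times S^n$ is standard off $\mathbb R^k\times e(\eta B^n)$, hence near $\mathbb R^k\times0$.

Since $e\gamma=e$ near $0$, the tubes $V$ and $V'$ are isomorphic over $\mathbb R^k\times\Omega$ for some open neighborhood $\Omega$ of $\infty$. For large $b$, both are standard over $\{|x|>b\}$, and the isomorphism is the identity there. So it extends by the identity over the complement of $bB^k\times(S^n-\Omega)$, which is a compact subset of $\mathbb R^k\times\mathbb R^n$. ∎

## 6. Any two tubes are homeomorphic

**Theorem 6.1** (Comparison Theorem). *Let $(V,r)$ and $(V',r')$ be tubes over $M$, and let $\phi$ be an isomorphism between them near a closed set $C$, possibly empty. For every $\epsilon>0$ there is a homeomorphism $h:V\to V'$, equal to $\phi$ near $C$, such that $r'h$ is $\epsilon$-close to $r$. These two retractions are joined by a tube homotopy whose nonconstant tracks have diameter less than $\epsilon$ and miss $C$.*

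*Proof.* Put $l=(m+1)^2$. There are arbitrarily fine, locally finite covers of $M$ by relatively compact open cells in charts, which split into $l$ families of disjoint cells. To get one, start with a locally finite cover by $m+1$ families of disjoint small open subsets of charts, and shrink it to a cover by compact sets. Cover each compact set, inside its open set, by finitely many open vertex stars of a fine barycentric subdivision. These stars fall into $m+1$ families of disjoint cells.

Let $C_0$ be a closed neighborhood of $C$ in the domain of $\phi$. Take the cells to have diameter less than $\epsilon/l$, and so small that those meeting $C$ lie in $C_0$. Discard those which meet $C$. Let $E_i$ be the union of the $i$th family. Choose closed sets $D_i\subset E_i$ which together with $C_0$ cover $M$, and put $C_i=C_{i-1}\cup D_i$.

**[Construction of $h$.]** We build tubes $(V_i,r_i)$ over $M$, with isomorphisms $\phi_i:V_i\to V'$ near $C_i$, starting from $V_0=V$ and $\phi_0=\phi$.

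The closed sets $C_{i-1}\cup(M-E_i)$ and $C_i$ meet in $C_{i-1}$. Use $\phi_{i-1}$ to glue $V_{i-1}$ near the first to $V'$ near the second, and extend the result over $M$ by 5.1. This gives $V_i$ and $\phi_i$. It also gives an isomorphism $\psi_i:V_{i-1}\to V_i$ near $C_{i-1}\cup(M-E_i)$, with $\phi_i\psi_i=\phi_{i-1}$ near $C_{i-1}$.

Apply 4.2(2) over each cell of $E_i$. We get a homeomorphism $h_i:V_{i-1}\to V_i$ which equals $\psi_i$ except over a compact subset of each cell. It preserves the part over each cell, so $r_ih_i$ is $\epsilon/l$-close to $r_{i-1}$. Since $C_l=M$, we may put $h=\phi_lh_l\cdots h_1$.

**[Construction of the homotopy.]** It suffices to join $r_{i-1}$ to $r_ih_i$ over each cell, with compact support. So let $\rho$ and $\rho'$ be tube retractions of one manifold onto $\mathbb R^m$, differing only at points which both send into $B^m$. We collapse $B^m$ to a point.

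Let $c_t$ be the radial map of $\mathbb R^m$ which scales $B^m$ by $1-t$, is fixed off $2B^m$, and is linear on rays in between. In the product coordinates near the core put
$$\tilde c_t(x,z)=(c_{t\mu(z)}(x),z),\qquad\mu(z)=\max(0,1-|z|/\eta),$$
with $\eta$ small, and extend by the identity. This is a homeomorphism for $t<1$, while $\tilde c_1$ collapses only $B^m\times0$. So $c_t\rho\,\tilde c_t^{-1}$ and $c_t\rho'\tilde c_t^{-1}$ are well-defined homotopies of retractions. They agree at $t=1$ because $c_1\rho=c_1\rho'$.

The only fiber which is not a copy of an old one is $\tilde c_1(\rho^{-1}B^m)$. Apply 4.1 over the open cubes $U$ decreasing to $B^m$. The sets $\dot V|U$ have the homotopy type of $S^{q-1}$, and their inclusions are homotopy equivalences. This gives (T1). The deformations toward the core, carried over by $\tilde c_1$, give (T2). ∎

## 7. Tubes are mapping cylinders

The core may again have boundary.

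**Theorem 7.1.** *Let $(V,r)$ be a tube over $M$, with $m+q\ge6$, and suppose $r$ is a mapping cylinder retraction near $\partial M$. Then $r$ is arbitrarily close to a mapping cylinder retraction with the same $\delta V$.*

*Proof.* Cover $M$ by finitely many open sets $U_1,\dots,U_l$, namely the given neighborhood of $\partial M$ and $m+1$ disjoint unions of open subsets of interior charts. Over each $U_j$, the retraction $r$ is a uniform limit of mapping cylinder retractions. For the interior sets this follows by comparing $V|U_j$ with the standard tube (6.1). Enlarge the metric so that closed bounded sets are compact and every point is at distance at least 3 from some $M-U_j$.

**[Stretching a collar.]** *Given $\epsilon>0$ and a neighborhood $N$ of $M$, there is an embedding $s:V\to N$, the identity near $M$, such that $rs$ is $\epsilon$-close to $r$ and $V-s(\mathring V)$ is a collar $\dot V\times I$ with lines of size less than $\epsilon$.*

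Take $\eta$ much smaller than $\min(\epsilon,1)/l$. Let $s_0$ push $V$ off a collar of $\dot V$ whose lines have size less than $\eta$. Let $\rho_j$ be a mapping cylinder retraction of $V|U_j$ which is $\eta$-close to $r$. Let $A_j\subset L_j$ be the sets of points at distance at least 2, respectively at least 1, from $M-U_j$.

A *$j$-slide* is a homeomorphism of $V$ which moves points toward $M$ along the cylinder lines of $\rho_j$, is supported in $\rho_j^{-1}(L_j)$, and fixes $\dot V$ and a neighborhood of $M$. It changes $r$ by less than $2\eta$. Choose neighborhoods $N=N_l\supset\dots\supset N_0$ of $M$ such that every $j$-slide carries $N_{j-1}$ into $N_j$. Then choose, in turn, $j$-slides $g_j$ carrying
$$g_{j-1}\cdots g_1s_0(V)\cap\rho_j^{-1}(A_j)$$
into $N_j$. This is possible because that set is closed and misses $\dot V$.

If $r(v)$ is at distance at least 3 from $M-U_j$, then the image of $v$ still lies in $\rho_j^{-1}(A_j)$ when $g_j$ is applied. It therefore ends in $N$. So $s=g_l\cdots g_1s_0$ has the stated properties.

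**[Passing to the limit.]** The pair $(s(V),rs^{-1})$ is isomorphic to $(V,r)$, so the step can be repeated. We obtain tubes $(V_i,r_i)$ with $V=V_0\supset V_1\supset\cdots$. At step $i$ use $\epsilon_i$, where $\sum\epsilon_i$ is small, and use $N=\{v\in V_i:\operatorname{dist}(v,r_iv)<\epsilon_i\}$ for a fixed metric on $V$. Then $\bigcap V_i=M$, and the collars stack to a homeomorphism $c:\dot V\times[0,\infty)\to V-M$.

The maps $v\mapsto r_ic(v,i)$ are uniformly Cauchy. Let $f:\dot V\to M$ be their limit. By the choice of $N$, $c(v,t)\to f(v)$ locally uniformly as $t\to\infty$. So $c$ extends to a continuous bijection from the mapping cylinder of $f$ to $V$. Since $rc(v,t)$ is within $3\sum\epsilon_i$ of $f(v)$, both $f$ and this bijection are proper. Hence the bijection is a homeomorphism.

All the collars and slides respect $\delta V$, so lines starting in $\partial\dot V$ end in $\partial M$. To keep the other lines from doing so, exhaust $\operatorname{int}\dot V$ by compact sets $Z_i$. Choose the $\epsilon_j$ successively so that $3\sum_{j\ge i}\epsilon_j$ is less than the distance from $r_ic(Z_i\times i)$ to $\partial M$. ∎

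## 8. Proof of the Existence-Uniqueness Theorem

**[Existence.]** Suppose first that $\partial M=\varnothing$. By 5.1 with $C=\varnothing$ there is a tube over $M$, and by 7.1 it is a mapping cylinder. A sufficiently thin subcylinder, of variable radius, lies in the part identified with $Q$. It is a mapping cylinder TRN in $Q$.

In general, $\partial M$ has a mapping cylinder TRN in $\partial Q$, by the case just done or by hypothesis. Spread it along a collar of $(\partial Q,\partial M)$ in $(Q,M)$. Extend it from a smaller collar over $\operatorname{int}M$ by 5.1, and finish as before.

Fix such a mapping cylinder TRN $(V,r)$ in $Q$.

**[Comparison with boundary.]** Under the hypotheses of the Addendum, we claim that 6.1 holds, with $C=\varnothing$, for $V$ and any tube $(V',r')$ in $Q$.

Choose short collars of $\delta V$ in $V$ and of $\delta V'$ in $V'$ which respect $M$, $\dot V$, $\dot V'$ and agree near $\partial M$. Projecting the deformations of (T2) along these collars shows that $\delta V$ and $\delta V'$ are tubes. By 6.1, or by hypothesis, there are a homeomorphism $g:\delta V\to\delta V'$ and a small tube homotopy $\rho_t$ from $r|\delta V$ to $r'g$. Put $\rho_t=\rho_1$ for $t\ge1$.

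Attach external collars, parametrized by $[0,\infty)$, to $M$, $Q$, $V$, $V'$ along $\partial M$, $\partial Q$, $\delta V$, $\delta V'$. Extend $r$ by $(v,t)\mapsto(\rho_tv,t)$ and $r'$ by $r'\times\mathrm{id}$. We get tubes over a manifold $M^+$ without boundary, and $g\times\mathrm{id}$ is an isomorphism over $t>1$. Apply 6.1 with $C=\partial M\times[2,\infty)$, in a metric for which the collapse $M^+\to M$ does not increase distances.

Cut off at $t=2$, and absorb the external collars into the short internal ones. This gives a small homeomorphism $h:V\to V'$, which is the identity near $M$. Cutting and absorbing at $t=a$, for $0\le a\le2$, joins the original retractions to the absorbed ones. Together with the homotopy of 6.1, this gives a small tube homotopy from $r$ to $r'h$.

**[Uniqueness, with the Addendum.]** Given $V_0$ and $V_1$, we now have small homeomorphisms $h_i:V\to V_i$. Both are the identity on some thin subcylinder $V^*\subset V$. Let $s:V\to V^*$ be a compression along the cylinder lines, fixed near $M$.

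The images under $h_i$ of the cylinder lines have small $r_i$-image. Prolong them slightly into the outer collar of $\dot V_i$. Since $r_i$ is proper, we can arrange that each prolonged line lies in the chosen neighborhood of some fiber of $V_i$. Sliding along these lines gives an ambient isotopy $H_{i,t}$, fixed near $M$, with $H_{i,1}h_i=s$.

The isotopy $H_{1,t}^{-1}H_{0,t}$ therefore ends by carrying $V_0$ onto $V_1$ via $h_1h_0^{-1}$. The required tube homotopy is
$$r_0h_0h_1^{-1}\simeq rh_1^{-1}\simeq r_1 .$$

**[The remaining case.]** Let $m+q=6$, and assume only the Theorem, without its Addendum, at $\partial M$. Let $V'$ be any TRN in $Q$. An ambient isotopy of $\partial Q$ fixing $\partial M$ carries $\delta V$ to $\delta V'$. Extend it along a collar of the pair, so that we may suppose $\delta V=\delta V'$.

Now $V\times I$ and $V'\times I$ are tubes over $M\times I$ in ambient dimension 7, so they are homeomorphic. The homeomorphism is the identity on $V^*\times I$ for some thin subcylinder $V^*\subset\mathring V'$ of $V$. Put $P=V'-\mathring V^*$. Then $P\times I$ is a product cobordism from $\dot V^*\times I$ to $\dot V'\times I$, and in particular $P$ is a proper $h$-cobordism. Its side $\delta V-\mathring V^*$ is a product. By case (2) of the $s$-Cobordism Theorem, $P$ is a product. Hence $V'$ is ambient isotopic to $V^*$, and so to $V$, keeping $M$ fixed. ∎
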